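\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Strict concavity for $p$-Laplace equations]{Strict power concavity for $p$-Laplace equations\\ and the sharp condition on the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive solutions of $-\Delta_pu=a(x)u^q$ that vanish on the boundary of a bounded convex domain of $\R^N$, where $N\ge2$, $p>1$, $-\infty<q\le p-1$ and $a^\theta$ is concave. If $\theta\ge1/\max\{1,-1-q\}$, we prove that $u$ is strictly $\frac{\theta(p-1-q)}{1+\theta p}$-concave, with no further regularity of the data. In particular $u$ has a single critical point in every dimension.

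For each smaller $\theta$ the concavity fails, even for smooth data. If moreover $N\ge3$ and $q<p-1$, a superlevel set can be nonconvex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Some background}

Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex, let $p>1$ and $q\le p-1$, and consider
\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=a(x)u^q&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
A positive function $f$ is \emph{$\alpha$-concave} if $f^\alpha$ is concave ($0<\alpha<\infty$), if $\log f$ is concave ($\alpha=0$), or if $f$ is constant ($\alpha=\infty$). It is \emph{quasiconcave} if its superlevel sets are convex. For a $\theta$-concave weight, $\theta\in(0,\infty]$, scaling suggests that $u$ should be $\gamma$-concave, where
\[
\gamma:=\frac{p-1-q}{p+\omega},\qquad \omega:=\frac1\theta .
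\]

For $p=2$ the subject goes back to Makar-Limanov \cite{ML}, Brascamp--Lieb \cite{BL} and Korevaar \cite{Kor}. Kennington \cite{Ken85} obtained the exponent $\gamma$ for $-\Delta u=a(x)$ when $\theta\ge1$. Constant weights and general $p$ were treated by Sakaguchi \cite{Sak} and by Borrelli--Mosconi--Squassina \cite{BMS22}. The results closest to ours are the following.

\begin{theorem}[Known results]\label{known}
Let $u$ solve \eqref{P}.
\begin{itemize}
\item \emph{(Gallo--Squassina \cite[Theorem 1.4]{GS})} If $0\le q\le p-1$, $\partial\Omega\in C^{1,\alpha}$ and $a\in C^{1,\alpha}_{loc}(\Omega)$ is positive and $\theta$-concave with $\theta\ge1$, then $u$ is $\gamma$-concave.
\item If $a$ is constant, then $u$ is $\frac{p-1-q}p$-concave for $-1\le q<0$ \cite{GS,GPS}. When $p=2$ and $\partial\Omega\in C^{2,\alpha}$, this holds for all $q<0$ \cite{BGP}.
\item If $a$ is constant, $0\le q\le p-1$, $N=2$ and $\partial\Omega\in C^2$, then $u$ is strictly $\frac{p-1-q}p$-concave \cite{BMS23}.
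\end{itemize}
\end{theorem}

Gallo, Petitta and Squassina \cite{GPS} recently showed how to pass such concavity statements to nonsmooth domains and less regular data. Three questions remain.

The first is strictness. For $p=2$ and smooth data it follows from constant rank theorems \cite{CF,KL,BG}. For $p\ne2$ these do not apply on the critical set. We know of no proof that the maximum point is unique when $N\ge3$, even for the torsion function or the first eigenfunction.

The second is the singular range. The case $q<-1$, $p\ne2$ is stated as an open problem in \cite{GPS}. For nonconstant weights and $q<0$, that paper reaches only an exponent below the expected one.

The third is the condition $\theta\ge1$. It cannot be replaced by $\theta>0$ \cite{Ken84}, and a failure for small $\theta$ has also been found for the fractional Laplacian \cite{LSZ}. Whether $1$ is the true threshold is asked in \cite[Section 1.1]{GS}, already for $-\Delta u=a(x)$.

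\subsection{Main results}

We answer the three questions. By a \emph{solution} of \eqref{P} we mean a function $u\in C(\overline\Omega)\cap W^{1,p}_{loc}(\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, that satisfies the equation in distributions. For $q<p-1$ there is exactly one. For $q=p-1$ a solution is a first eigenfunction, the eigenvalue being included in $a$ (see the Appendix). Set
\[
\theta_*(q):=\frac1{\max\{1,-1-q\}} .
\]
Thus $\theta\ge\theta_*(q)$ if and only if $\theta\ge1$ or $\gamma\ge1$.

\begin{theorem}[Strict concavity]\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be open, bounded and convex, let $p>1$ and $q\in(-\infty,p-1]$. Let $a>0$ be $\theta$-concave in $\Omega$, with $\theta\in[\theta_*(q),\infty]$, and let $u$ solve \eqref{P}. Put $v=u^\gamma$ if $q<p-1$ and $v=\log u$ if $q=p-1$. Then:
\begin{itemize}
\item $v$ is strictly concave in $\Omega$;
\item $u$ has exactly one critical point $\bar x$;
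\item $v\in C^2(\Omega\setminus\{\bar x\})$, and $D^2v$ is negative definite in $\Omega\setminus\{\bar x\}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $N\ge2$, $p>1$, $q\in(-\infty,p-1]$ and $0<\theta<\theta_*(q)$. There are a smooth, bounded, strongly convex $\Omega\subset\R^N$ and a positive $\theta$-concave $a\in C^\infty(\overline\Omega)$ such that \eqref{P} has a solution which is not $\gamma$-concave. If $N\ge3$ and $q<p-1$, they can be chosen so that the solution is not quasiconcave.
\end{theorem}

So the threshold is $1$ for $q\ge-2$, and drops below $1$ for $q<-2$. Since $\dist(\cdot,\partial\Omega)$ is concave, Theorem \ref{main} has the following consequence.

\begin{corollary}
Let $q\le p-1$ and $0\le\omega\le\max\{1,-1-q\}$. In every bounded convex domain, solutions of \eqref{P} with $a=\lambda\dist(\cdot,\partial\Omega)^\omega$, $\lambda>0$, are strictly $\frac{p-1-q}{p+\omega}$-concave. In particular the $p$-torsion function and the first $p$-eigenfunction have a single critical point.
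\end{corollary}

\begin{remark}
When $N=2$ or $q=p-1$, we do not decide whether a weaker concavity survives slightly below $\theta_*(q)$. We make no claim on the Hessian at $\bar x$, where $u$ need not be twice differentiable.
\end{remark}

Let us describe the proofs and their sources. Concavity is proved with the concave envelope of Alvarez--Lasry--Lions \cite{ALL} and Kennington's weighted variations \cite{Ken85}. Instead of regularizing the operator, we avoid critical points by a small translation, a device used by Barles--Busca \cite{BB} for comparison principles.

Strictness comes from two barrier arguments for Korevaar's two-point function \cite{Kor}; see \cite{GP} for an earlier strong maximum principle for this function. In both, the points move along square roots of the coefficient matrices, as in Ishii--Lions \cite{IL}. The first argument replaces the constant rank theorem and needs only a Lipschitz weight. The second, which is the main new step, works at the degenerate set. It shows that a segment of maximum points would make the concavity defect much larger than the growth of $\max u-u$ allows.

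The counterexamples for $q<p-1$ are built at a corner, from a separable solution close to the $p$-harmonic ones of \cite{Ar}. Long or thin domains have served to produce nonconvex level sets for other equations in \cite{Wang,HNS}.

\medskip\noindent\textbf{Outline of the paper:}
Section \ref{s2} contains the transformed equation and an algebraic inequality. Concavity is proved in Section \ref{s3}, Theorem \ref{main} in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}. Standard facts on the $p$-Laplacian are collected in the Appendix.

\medskip\noindent\textbf{Notations:}
$d(x)=\dist(x,\partial\Omega)$ and $p'=p/(p-1)$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Preliminary properties}\label{s2}

For $\xi\ne0$ let
\[
M(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad \Sigma(\xi)=M(\xi)^{1/2}.
\]
These matrices are smooth in $\xi$, positive definite, and homogeneous of degrees $p-2$ and $\frac{p-2}2$. Where $v$ is $C^2$ and $\nabla v\neq0$, we have $\Delta_pv=\tr(M(\nabla v)D^2v)$.

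If $q<p-1$, put $k=1/\gamma$ and $A=(p-1)(k-1)$, and write $a=k^{p-1}w^\omega$. When $\omega=0$, we first multiply $u$ by a constant so that $a=k^{p-1}$, and take $w=1$. If $q=p-1$, put $w=a$. Since $k(p-1-q)=p+\omega$, the equation for $u$ is equivalent to
\begin{equation}\label{eqv}
-\Delta_pv=B(w,v,\nabla v),\qquad
B(w,v,\xi)=\begin{cases}\dfrac1v\Big(A|\xi|^p+\big(\frac wv\big)^\omega\Big)&q<p-1,\\[2mm](p-1)|\xi|^p+w&q=p-1.\end{cases}
\end{equation}
Under the assumptions of Theorem \ref{main}, $w$ is positive and concave, hence bounded and locally Lipschitz. By (A1) in the Appendix, $v\in C^1(\Omega)$, and $v$ is $C^2$ where $\nabla v\ne0$. Note that $B$ is nondecreasing in $w$. Define
\[
S(w,v)=\begin{cases}1&\gamma=0,\\ v&0<\gamma<1,\\ v^{1+\omega}w^{-\omega}&\gamma\ge1.\end{cases}
\]

\begin{lemma}\label{alg}
Let $\theta\ge\theta_*(q)$ and $\xi\in\R^N$. Take finitely many pairs $(w_i,v_i)$, with $w_i>0$, and $v_i>0$ if $\gamma>0$. Put $s_i=S(w_i,v_i)$, and let a bar denote the mean with weights $\lambda_i>0$, $\sum\lambda_i=1$. Then
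\[
\sum\lambda_is_i^2B(w_i,v_i,\xi)\le\bar s^{\,2}B(\bar w,\bar v,\xi).
\]
\end{lemma}

\begin{proof}
For $\gamma=0$ there is equality. If $0<\gamma<1$, then $\omega\le1$, so $S^2B=A|\xi|^pv+w^\omega v^{1-\omega}$ is concave in $(w,v)$.

If $\gamma\ge1$, then $A\le0$ and $S^2B=A|\xi|^pS^2/v+S$. By Cauchy--Schwarz, $\sum\lambda_is_i^2/v_i\ge\bar s^{\,2}/\bar v$. Since $S$ is convex, $\bar s\le\bar s^{\,2}/S(\bar w,\bar v)$. The claim follows from $B=A|\xi|^p/v+1/S$.
\end{proof}

\section{Concavity}\label{s3}

\begin{proposition}\label{conc}
Under the assumptions of Theorem \ref{main}, $v$ is concave.
\end{proposition}

\begin{proof}
In Steps 1--3 we assume $q<p-1$, $\omega>0$ and $\inf w>0$. Lemma \ref{exist} gives, for some $\nu\in(0,1]$,
\begin{equation}\label{bdry}
c\,d^{\,p/(p+\omega)}\le v\le Cd^{\,\nu}.
\end{equation}

\step1{Contact points with nonzero gradient.}
Let $v^*$ be the concave envelope of $v$ on $\overline\Omega$. Since $d^\nu$ is concave, $v^*\le Cd^\nu$, so $v^*\in C(\overline\Omega)$. Extend $v$ by zero and put
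\[
m(h)=\max_{z\in\overline\Omega}\big(v^*(z)-v(z+h)\big).
\]
Suppose $m(0)>0$. For small $h$, every maximizer satisfies $v^*(z)\ge m(0)/2$, and so lies in a fixed compact subset of $\Omega$. Hence $m$ is Lipschitz near $0$. Where $m$ is differentiable, $\nabla m(h)=-\nabla v(z+h)$ for any maximizer $z$.

If these gradients vanished for all small $h$, then $m$ would be constant near $0$. A maximizer for $h=0$ would then be a local minimum of $u$, which is impossible by (A2) because $-\Delta_pu>0$. So there are $h_j\to0$ and corresponding maximizers $z_j$ with $\nabla v(z_j+h_j)\ne0$.

\step2{The inequality at a contact point.}
Fix one such pair $(h,z)$ and let $\xi=\nabla v(z+h)$. The function $v(\cdot+h)+m(h)$ touches the concave function $v^*$ from above at $z$. Hence $\ell(x)=v^*(z)+\xi\cdot(x-z)$ satisfies $\ell\ge v^*\ge v$ on $\overline\Omega$.

Write $z=\sum\lambda_ix_i$ and $v^*(z)=\sum\lambda_iv(x_i)$, with $x_i\in\overline\Omega$, $\lambda_i>0$ and $\sum\lambda_i=1$. Then $\ell(x_i)=v(x_i)$ for each $i$. If $x_i\in\partial\Omega$, then \eqref{bdry} and the concavity of $d$ give
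\[
t\,\ell(z)=\ell(x_i+t(z-x_i))\ge c\,(t\,d(z))^{p/(p+\omega)},
\]
which is false for small $t>0$. Thus $x_i\in\Omega$, $\nabla v(x_i)=\xi\ne0$ and $D^2v(x_i)\le0$. In particular $B_i:=B(w(x_i),v(x_i),\xi)\ge0$.

Let $s_i=S(w(x_i),v(x_i))$. For small $e\in\R^N$,
\[
\sum\lambda_iv(x_i+s_ie)\le v^*(z+\bar se)\le v(z+h+\bar se)+m(h),
\]
with equality at $e=0$. Therefore $\sum\lambda_is_i^2D^2v(x_i)\le\bar s^{\,2}D^2v(z+h)$. Take the trace against $-M(\xi)$, and use Lemma \ref{alg} and the concavity of $w$:
\begin{equation}\label{contact}
\max\big\{0,\;B(w(z+h),v(z+h),\xi)\big\}\le\bar s^{\,-2}\sum\lambda_is_i^2B_i\le B(w(z),v^*(z),\xi).
\end{equation}

\step3{Contradiction.}
Let $j\to\infty$ along a subsequence. We obtain $z\in\Omega$ and $\xi\in\R^N$ such that $v(z)<v^*(z)$ and the outer inequality in \eqref{contact} holds with $h=0$. But $t\mapsto tB(w(z),t,\xi)$ is strictly decreasing, so
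\[
v(z)B(w(z),v(z),\xi)>v^*(z)B(w(z),v^*(z),\xi)\ge0 .
\]
This gives $B(w(z),v(z),\xi)>B(w(z),v^*(z),\xi)$, a contradiction. Hence $v=v^*$.

\step4{The remaining cases.}
If $q<p-1$ and $\omega>0$, replace $w$ by $w+\eps$ and let $\eps\to0$, using Lemma \ref{exist}. A constant weight is $\theta$-concave for every finite $\theta\ge1$, so the case $\omega=0$ follows by letting $\theta\to\infty$.

Finally let $q=p-1$ and $\max u=1$. Let $u_j$ solve \eqref{P} with exponents $0\le q_j\uparrow p-1$. Each $u_j$ is log-concave, and $u_j\ge u$ by Lemma \ref{comp}. The functions $U_j=u_j/\max u_j$ solve $-\Delta_pU_j=\mu_jaU_j^{q_j}$ with $0<\mu_j\le1$. They therefore lie below the solution for $q=0$. By (A1), a subsequence converges uniformly to some $U\ge0$ with $\max U=1$, $U=0$ on $\partial\Omega$ and $-\Delta_pU=\mu aU^{p-1}$. By (A3), $U=u$. So $u$ is log-concave.
\end{proof}

\section{Strict concavity}\label{s4}

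We keep the assumptions of Theorem \ref{main}. By Proposition \ref{conc}, the critical set of $u$ is the compact convex set $K$ of its maximum points.

For a pair $(x,y)$ we write $z=\frac{x+y}2$ and $\zeta=x-y$. The subscripts $1,2,0$ denote values at $x,y,z$, and a bar denotes the mean of the values at $x$ and $y$. We will use the identity
\begin{equation}\label{prod}
\overline{fg}=\bar f\,\bar g+\tfrac14(f_1-f_2)(g_1-g_2).
\end{equation}
Given symmetric matrices $\sigma_1,\sigma_2$, put
\[
\mathcal LH=\sum_{l=1}^N\frac{d^2}{dt^2}\Big|_{t=0}H(x+t\sigma_1e_l,\;y+t\sigma_2e_l).
\]
In the $l$-th variation, $z$ has velocity $\bar\sigma e_l$ and $\zeta$ has velocity $(\sigma_1-\sigma_2)e_l$. At an interior minimum of $H$ we have $\mathcal LH\ge0$.

\subsection{Away from the maximum set}

\begin{proposition}\label{rank}
$D^2v$ is negative definite in $\Omega\setminus K$.
\end{proposition}

\begin{proof}
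\step1{Setting.}
Let $\mathcal P$ be the open set of points of $\Omega\setminus K$ where $D^2v<0$. For small $\xi$ the function $v-\xi\cdot x$ has an interior maximum. So the $C^1$ map $\nabla v:\Omega\setminus K\to\R^N$ covers a punctured ball. By Sard's lemma it has a regular point, and thus $\mathcal P\ne\emptyset$.

Since $N\ge2$, the set $\Omega\setminus K$ is connected. If $\mathcal P\ne\Omega\setminus K$, there is then a point $x_*\in\Omega\setminus(K\cup\mathcal P)$ on the boundary of a ball contained in $\mathcal P$. Shrinking this ball while keeping it tangent at $x_*$, we can make its radius $r\le1$ as small as we wish.

Fix a ball $D\Subset\Omega\setminus K$ centred at $x_*$ in which $|\nabla v-\nabla v(x_*)|\le\frac12|\nabla v(x_*)|$. In $D$ the Hessian of $v$ is bounded, the functions
\[
\xi=\nabla v,\qquad s=S(w,v),\qquad \sigma=s\,\Sigma(\xi)
\]
are Lipschitz, and $\sigma\ge cI$. The constants $c,C$ below depend only on these bounds and on $N,p,q,\theta$. Choose coordinates so that the small ball is $B_r(0)$, with $B_{3r}(0)\subset D$.

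\step2{The barrier.}
For $n\ge1$ let
\[
F=v(z)-\bar v\ge0,\qquad\varrho=|z|^2+|\zeta|^2,\qquad\psi=e^{-n\varrho}-e^{-4nr^2},\qquad H=F-\eps|\zeta|^2\psi,
\]
and let $G=\{(x,y):|z|\ge r/2,\ \varrho\le4r^2\}$. We claim that $H\ge0$ on $G$ if $r$ is small, $n$ is large and $\eps>0$ is small, chosen in this order. Taking $z=x_*$ and $\zeta\to0$ then gives $D^2v(x_*)<0$, the desired contradiction.

The Hessian is negative definite on $\overline{B_{3r/4}}$ and nonpositive in $D$. So $F/|\zeta|^2$ has a positive lower bound on the part $|z|=r/2$ of $\partial G$. On the rest of $\partial G$ we have $\psi=0$. Thus $H\ge0$ on $\partial G$ for small $\eps$.

\step3{No negative minimum.}
Suppose $H$ has a negative minimum in $G$. At this point $E:=\eps e^{-n\varrho}|\zeta|^2>0$ and $F\le E$. Since $\nabla_zF=\xi_0-\bar\xi$ and $\nabla_\zeta F=\frac14(\xi_2-\xi_1)$, the first order conditions give
\[
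|\bar\xi-\xi_0|\le CnE,\qquad|\xi_1-\xi_2|^2\le C|\zeta||\xi_1-\xi_2|\le CnE .
\]
Now $s^2B(w,v,\xi)$ has the form $b(x)|\xi|^p+\tilde b(x)$ with $b$ Lipschitz. By \eqref{prod} and Taylor's formula,
\[
\bar\sigma=\bar s\,\Sigma(\xi_0)+O(nE),\qquad
\frac12\sum_{i=1}^2s_i^2B(w_i,v_i,\xi_i)=\frac12\sum_{i=1}^2s_i^2B(w_i,v_i,\xi_0)+O(nE).
\]
Using \eqref{eqv}, Lemma \ref{alg}, $\bar w\le w_0$ and $v_0-\bar v=F$, we get
\begin{align*}
\mathcal LF&=\tr\big(\bar\sigma D^2v(z)\bar\sigma\big)+\frac12\sum_{i=1}^2s_i^2B(w_i,v_i,\xi_i)\\
&\le\bar s^{\,2}\big(B(\bar w,\bar v,\xi_0)-B(w_0,v_0,\xi_0)\big)+CnE\le CnE .
\end{align*}

On the other hand $|\sigma_1-\sigma_2|\le C|\zeta|$. The first derivatives of $\varrho$ along the $N$ variations form the vector $\Gamma=2\bar\sigma z+2(\sigma_1-\sigma_2)\zeta$. For small $r$ it satisfies $|\Gamma|\ge cr-Cr^2\ge cr/2$. The first derivatives of $|\zeta|^2$ are $O(|\zeta|^2)$, and $\psi\,\mathcal L|\zeta|^2\ge0$. Hence
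\[
\mathcal L(\eps|\zeta|^2\psi)\ge E\,(n^2|\Gamma|^2-Cn).
\]
So $0\le\mathcal LH\le E\,(Cn-cr^2n^2)$, which is false for large $n$.
\end{proof}

\subsection{The maximum set}

\begin{proposition}\label{point}
$K$ is a single point.
\end{proposition}

\begin{proof}
\step1{A convex function and its growth.}
Normalize $\max u=1$, multiplying $a$ by a constant. Put $U=1/u-1$ and $Q=\{U\le1\}$. Since $u$ is log-concave, $U$ is convex and $1+U_0\le\sqrt{(1+U_1)(1+U_2)}$. The set $Q$ is compact and convex, and contains $K=\{U=0\}$ in its interior. On $Q\times Q$,
\begin{equation}\label{Fgap}
F:=\bar U-U_0\ge\tfrac12\big(\sqrt{1+U_1}-\sqrt{1+U_2}\big)^2\ge c\,(U_1-U_2)^2 .
\end{equation}
If $F(x,y)=0$, it follows that $u$ is constant on $[x,y]$. Proposition \ref{rank} then gives
\begin{equation}\label{zero}
F(x,y)=0,\quad x\ne y\quad\Longrightarrow\quad x,y\in K .
\end{equation}

The equation for $U$ is
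\[
\Delta_pU=f:=a\,g(U)+h(U)|\nabla U|^p,\qquad g(t)=(1+t)^{2p-2-q},\quad h(t)=\frac{2(p-1)}{1+t},
\]
and $c\le f\le C$ on $Q$. On $Q\setminus K$ we have
\begin{equation}\label{est}
|D^2U|\le C|\nabla U|^{2-p},\qquad|\nabla U|^p\le CU,\qquad U\le|\nabla U|\dist(\cdot,K).
\end{equation}
The first bound follows from the equation and $D^2U\ge0$, and the third from convexity. For the second, follow the flow of $-\nabla U/|\nabla U|^2$. Along it $U$ decreases to $0$ at unit speed, $|\nabla U|^p$ tends to $0$, and the derivative of $|\nabla U|^p$ is bounded by the first estimate.

The second bound says that $U^{1/p'}$ is Lipschitz on $Q$, so $U\le C\dist(\cdot,K)^{p'}$. Suppose now that $K$ contains two distinct points $x_*,y_*$, with midpoint $z_*$. Integrating $\Delta_pU\ge c$ over $B_r(z_*)$, we find $b_r$ with $|b_r|=r$ and $|\nabla U(z_*+b_r)|^{p-1}\ge cr$. By \eqref{est}, $U(z_*+b_r)\ge cr^{p'}$. Hence there is $\Lambda>1$ such that, for all small $r$,
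\begin{equation}\label{upper}
0\le F(x_*+b_r,y_*+b_r)\le Cr^{p'}\le(\Lambda-1)\,U(z_*+b_r).
\end{equation}

\step2{Penalization.}
Let $\eta$ be the square of a function in $C_c^\infty(\R^N\setminus\{0\};[0,1])$, with $\eta(x_*-y_*)=1$. Then $|\nabla\eta|\le C\sqrt\eta$. For $\alpha\in(0,\frac12)$, to be chosen, and $j\in\mathbb N$, let $\Phi(t)=\Phi_j(t)=\Lambda t(1+jt)^{-\alpha}$. On $[0,1]$,
\[
0<\Phi'\le\Lambda=\Phi'(0),\qquad\Phi\le2t\Phi',\qquad t|\Phi''|\le4\alpha\Phi',\qquad\Phi\le\Lambda j^{-\alpha}.
\]
By \eqref{upper}, the function $H=F-\eta(\zeta)\Phi(U(z))$ has a negative minimum on $Q\times Q$. Let $(x,y)=(x_j,y_j)$ be a minimum point. There $\zeta\in\operatorname{supp}\eta$ and $0\le F<\eta\Phi\to0$. By \eqref{zero}, $x$, $y$ and $z$ approach $K$ as $j\to\infty$. In particular the minimum is interior for large $j$. Also $\eta>0$ and $U_0>0$ at this point.

From now on constants do not depend on $\alpha$ or $j$, and $o(\cdot)$ refers to $j\to\infty$. Put
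\[
\xi=\nabla U,\quad s=a^{-1/2},\quad\tau=\eta\Phi'(U_0)\in(0,\Lambda],\quad\delta=|s_1-s_2|,\quad\mu=\frac{|\xi_1-\xi_2|}{|\xi_0|},\quad E=\tau+\delta^2 .
\]
Note that $0\ne\xi_0\to0$ and $U_0\to0$. The first order conditions are
\[
\bar\xi=(1+\tau)\xi_0,\qquad\xi_1-\xi_2=4\Phi\nabla\eta .
\]
We have $\Phi'|\nabla\eta|\le C\sqrt\tau$. So \eqref{est} and \eqref{Fgap} give
\begin{equation}\label{small}
\mu\le C\sqrt\tau\,\dist(z,K)=o(\sqrt\tau),\qquad c\,(U_1-U_2)^2\le F\le2\tau U_0=o(\tau).
\end{equation}
In particular $\xi_1,\xi_2\ne0$ for large $j$, and $H$ is $C^2$ near $(x,y)$.

\step3{The second order condition.}
Take $\sigma_i=s_i\Sigma(\xi_i)$ and $\hat\sigma=\sigma_1-\sigma_2$. The inequality $\mathcal LH\ge0$ reads
\begin{equation}\label{second}
\overline{s^2f}\ \ge\ (1+\tau)\tr\big(\bar\sigma D^2U(z)\bar\sigma\big)+\eta\Phi''|\bar\sigma\xi_0|^2+2\Phi'\,\bar\sigma\xi_0\cdot\hat\sigma\nabla\eta+\Phi\tr(\hat\sigma D^2\eta\,\hat\sigma).
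\end{equation}
By homogeneity of $\Sigma$, Taylor's formula and \eqref{prod},
\[
\bar\sigma=\bar s\,\Sigma(\bar\xi)+|\xi_0|^{\frac{p-2}2}O(\delta\mu+\mu^2),\qquad|\hat\sigma|\le C|\xi_0|^{\frac{p-2}2}(\delta+\mu).
\]
By \eqref{small}, $\delta\mu+\mu^2=o(E)$ and $\delta+\mu\le C\sqrt E$. Using \eqref{est}, we estimate the four terms on the right of \eqref{second}:
\begin{itemize}
\item the first equals $\bar s^{\,2}(1+\tau)^{p-1}f_0+o(E)$;
\item the second has modulus at most $C\alpha\tau|\xi_0|^p/U_0\le C\alpha\tau$;
\item the third has modulus at most $C|\xi_0|^{p-1}\sqrt{\tau E}=o(E)$;
\item the fourth has modulus at most $CU_0|\xi_0|^{p-2}E\le C|\xi_0|^{p-1}\dist(z,K)E=o(E)$.
\end{itemize}

For the left side, $s^2f=g(U)+s^2h(U)|\xi|^p$. Taylor's formula and \eqref{small} give
\[
\overline{g(U)}=g(U_0)+o(\tau),\qquad\overline{s^2h(U)|\xi|^p}=|\xi_0|^p\big(\bar s^{\,2}h(U_0)+O(E)\big).
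\]
Since $a$ is log-concave, $\bar s^{\,2}a_0\ge\bar s^{\,2}/(s_1s_2)=1+\delta^2/(4s_1s_2)$. Therefore
\[
\overline{s^2f}=\bar s^{\,2}f_0-(\bar s^{\,2}a_0-1)g(U_0)+o(E)\le\bar s^{\,2}f_0-c\delta^2+o(E).
\]
Finally $(1+\tau)^{p-1}-1\ge c\tau$ on $[0,\Lambda]$. So \eqref{second} becomes
\[
c\,(\tau+\delta^2)\le C\alpha\tau+o(E).
\]
Choosing $\alpha$ small we get $cE\le o(E)$ with $E>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{conc}, \ref{rank} and \ref{point}, $v$ is concave, has one critical point, and has negative definite Hessian elsewhere. In particular it is affine on no segment.
\end{proof}

\section{Sharpness of the threshold}\label{s5}

It is enough to find examples in which $\Omega$ is bounded and convex and $a$ is smooth in $\Omega$. Indeed, exhaust $\Omega$ by smooth strongly convex domains $\Omega_j\Subset\Omega$. By Lemma \ref{exist}, or by (A3) when $q=p-1$, the corresponding solutions converge almost everywhere to that of $\Omega$ along a subsequence. So they cannot all be $\gamma$-concave, or all quasiconcave, unless the limit is. When $q=p-1$, we multiply the weight by the first eigenvalue.

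We write $x=(x',x'')\in\R^2\times\R^{N-2}$.

\subsection{The case $q<p-1$}

Here $\theta<\theta_*(q)$ means that $\omega>1$ and $k>1$, so $A>0$. In Steps 1--3 constants depend only on $p,q,\omega$. In this subsection subscripts are labels, and no longer denote values at $x,y,z$.

\step1{A homogeneous solution in a sector.}
Let $0<\eps\le1$. In polar coordinates of $\R^2$, consider $v=r\,g(\phi)$ with $g>0$, and put $\vartheta=\arctan(-g'/g)$. Then
\[
|\nabla v|=\frac g{\cos\vartheta},\qquad D^2v=\frac{g\,(1-\vartheta')}{r\cos^2\vartheta}\,e_\phi\otimes e_\phi .
\]
The equation $-\Delta_pv=B(\eps v,v,\nabla v)$ is therefore equivalent to
\begin{equation}\label{ode}
g'=-g\tan\vartheta,\qquad\vartheta'=\mathcal F(\vartheta,g):=1+\frac{A+\eps^\omega(\cos\vartheta/g)^p}{\cos^2\vartheta+(p-1)\sin^2\vartheta}.
\end{equation}
Take $g(0)=1$ and $\vartheta(0)=0$, so that $g$ is even. For $\phi\ge0$, the function $\log(g/\cos\vartheta)$ has derivative $(\vartheta'-1)\tan\vartheta\ge0$. Thus $g\ge\cos\vartheta$ and $1<\vartheta'\le C$. It follows that $\vartheta$ reaches $\pi/2$ at some $\phi_0\in[c,\pi/2)$. Since $\int_0^{\phi_0}\tan\vartheta\,d\phi=\infty$, we have $g\to0$ there.

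We have found a smooth concave function $v_0$ on the convex sector $\mathcal S=\{|\phi|<\phi_0\}$. It vanishes on $\partial\mathcal S$ and satisfies $v_0(\rho e_1)=\rho$ and $|\nabla v_0|\ge1$. The function $u_0=v_0^k$ solves
\begin{equation}\label{u0}
-\Delta_pu_0=k^{p-1}(\eps v_0)^\omega u_0^q=k^{p-1}\eps^\omega u_0^{\hat q},\qquad\hat q=p-1-p\gamma .
\end{equation}
We regard $v_0$ and $u_0$ also as functions of $x\in\mathcal S\times\R^{N-2}$.

\step2{Subsolutions.}
Let $D_R=\mathcal S\cap\{x_1<R\}$ and $Q_R=D_R\times(-R,R)^{N-2}$. Let $\hat u_R$ solve \eqref{P} in $Q_R$ with the constant weight $k^{p-1}\eps^\omega$ and the exponent $\hat q$. By Lemma \ref{comp}, $\hat u_R\le u_0$, and $\hat u_R$ increases with $R$. In particular
\begin{equation}\label{sub}
-\Delta_p\hat u_R\le k^{p-1}(\eps v_0)^\omega\hat u_R^q .
\end{equation}
We claim that the limit $\hat u$ of $\hat u_R$ is $u_0$.

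Every dilation of $Q_R$, translated in $x''$, lies in some $Q_{R'}$. By comparison and scaling, $\hat u$ is thus independent of $x''$ and $k$-homogeneous. It is also even in $x_2$. So $\hat u^\gamma=r\hat g(\phi)$, where $\hat g$ solves \eqref{ode} on $[0,\phi_0)$, with $\hat g'(0)=0$ and $\hat g(0)\le1$.

As functions of $\vartheta$, both $g$ and $\hat g$ solve $dg/d\vartheta=-g\tan\vartheta/\mathcal F(\vartheta,g)$. If $\hat g(0)<1$, then $\hat g(\vartheta)<g(\vartheta)$ on the whole range $[0,\hat\vartheta)\subset[0,\pi/2)$ of the second solution. Since $\mathcal F$ is strictly decreasing in $g$, this would give
\[
\phi_0=\int_0^{\hat\vartheta}\frac{d\vartheta}{\mathcal F(\vartheta,\hat g(\vartheta))}<\int_0^{\pi/2}\frac{d\vartheta}{\mathcal F(\vartheta,g(\vartheta))}=\phi_0 .
\]
Hence $\hat g(0)=1$, and the claim follows.

\step3{Supersolutions.}
We show that there are $\mu>1$ and $C_*$ with the following property. For small $\eps$ and all $t>0$, there is $\bar u_t\in C^\infty(\mathcal S)\cap C(\overline{\mathcal S})$, positive and without critical points in $\mathcal S$, such that
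\begin{gather}
-\Delta_p\bar u_t\ge k^{p-1}(t+\eps v_0)^\omega\,\bar u_t^q,\label{sup}\\
\bar u_t^\gamma\le v_0+C_*t\big(\eps^{\omega-1}+(t/v_0)^{\mu-1}\big)\quad\text{where }v_0\ge t.\label{supb}
\end{gather}

Let $\beta=p-1-q$. Fix $1<\mu<\min\{k,\omega\}$, and $\mu'\in[\mu,k)$ with $\mu'\beta\ge\omega$. The latter is possible because $k\beta=p+\omega$. For $\Lambda\ge1$ put
\[
s=v_0/t,\qquad\chi=\eps^{\omega-1}s^{-1}+s^{-\mu}+s^{-\mu'},\qquad Z=1+\Lambda\chi,\qquad\bar u_t=u_0Z .
\]
Then \eqref{supb} holds with $C_*=2\Lambda$, since $Z^\gamma\le Z$.

We have $\bar u_t=\Psi(u_0)$, where $\Psi$ is the identity plus a positive combination of three powers with exponents in $(0,1)$. So $\max\{1,cZ\}\le\Psi'\le Z$ and $-u_0\Psi''\ge c(Z-1)$, with $c$ independent of $\Lambda$. Moreover $|\nabla u_0|^p/u_0\ge k^pv_0^{k(p-1)-p}=k^pv_0^\omega u_0^q$. By \eqref{u0},
\begin{align*}
-\Delta_p\bar u_t&=(\Psi')^{p-1}(-\Delta_pu_0)-(p-1)(\Psi')^{p-2}\Psi''|\nabla u_0|^p\\
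&\ge k^{p-1}v_0^\omega u_0^q\big(\eps^\omega+c_1Z^{p-2}(Z-1)\big).
\end{align*}
For \eqref{sup} we need the last bracket to be at least $(\eps+1/s)^\omega Z^q$. Now
\[
(\eps+1/s)^\omega\le\eps^\omega+C\chi_1,\quad\chi_1:=\eps^{\omega-1}s^{-1}+s^{-\omega},\qquad Z^q-1\le Z^{p-1}-1\le pZ^{p-2}(Z-1).
\]
So if $p\eps^\omega\le c_1/2$, it suffices to have $c_1Z^{\beta-1}(Z-1)\ge2C\chi_1$. This holds for large $\Lambda$, because
\[
Z^{\beta-1}(Z-1)\ge\Lambda^{\min\{1,\beta\}}(1+\chi)^{\beta-1}\chi\ge c\,\Lambda^{\min\{1,\beta\}}\chi_1 .
\]
To check the last inequality, note that $\chi_1\le\chi\le3$ for $s\ge1$. For $s\le1$ we have $\chi\ge1$ and $\chi^\beta\ge s^{-\omega}\ge\chi_1/2$.

\step4{Conclusion for $N=2$.}
In any dimension, the ball of radius $c\rho$ centred at $\rho e_1$ lies in $\mathcal S\times\R^{N-2}$, with $c$ independent of $\eps$. Let $u$ be a solution with weight $k^{p-1}w^\omega$, and suppose its domain contains this ball, with $w\ge\frac12$ there. Lemma \ref{exist} gives $u^\gamma(\rho e_1)\ge c\rho^{p/(p+\omega)}$. We fix $\rho_0\in(0,1)$, independent of $\eps$, so small that
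\begin{equation}\label{rho}
u^\gamma(\rho_0e_1)\ge2\rho_0
\end{equation}
in this situation. The same bound holds after a translation in $x''$.

Let $N=2$, $\Omega=D_R$, $w=1+\eps v_0$ and $v=u^\gamma$. Choose $\rho_1>2$ large and $\eps$ small, so that $\rho=(\rho_0+\rho_1)/2$ satisfies $C_*(\eps^{\omega-1}+\rho^{1-\mu})<\rho_0/4$. By comparison, $\hat u_R\le u\le\bar u_1$. For large $R$, Step 2, \eqref{rho} and \eqref{supb} give
\[
\frac{v(\rho_0e_1)+v(\rho_1e_1)}2\ge\frac{2\rho_0+\rho_1-\rho_0/2}2=\rho+\frac{\rho_0}4>v(\rho e_1).
\]
So $u$ is not $\gamma$-concave.

\step5{Conclusion for $N\ge3$.}
Choose $\lambda\in(0,\rho_0)$ and $\eps$ so small that
\[
C_*\big(\eps^{\omega-1}+(\lambda/\rho_0)^{\mu-1}\big)\le\rho_0/2 .
\]
Then choose $R>2$ with $\hat u_R^\gamma(2\rho_0e_1)\ge2\rho_0-\lambda\rho_0/4$. For $L>R$, let $u_L$ be the solution for
\[
\Omega_L=D_R\times(0,2L)\times(-L,L)^{N-3},\qquad w=\eps v_0+x_3/L .
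\]
Consider the points $P_0=2\rho_0e_1+Re_3$, $P_1=\rho_0e_1+Le_3$ and $P=(1-\lambda)P_0+\lambda P_1$. Comparison on $Q_R+Re_3$, using \eqref{sub}, gives $u_L^\gamma(P_0)\ge2\rho_0-\lambda\rho_0/4$. By \eqref{rho}, $u_L^\gamma(P_1)\ge2\rho_0$. We will show that
\begin{equation}\label{lim}
\limsup_{L\to\infty}u_L(P)\le\bar u_\lambda\big((2-\lambda)\rho_0e_1\big).
\end{equation}
By \eqref{supb}, the right side is at most $(2\rho_0-\lambda\rho_0/2)^k$. Hence $u_L$ is not quasiconcave for large $L$.

To prove \eqref{lim}, use Lemma \ref{exist} and (A1). Along subsequences, the translates $u_L(x',x''+P'')$ converge locally uniformly to a solution $U$ of
\[
-\Delta_pU=\tilde a\,U^q\quad\text{in }D_R\times\R^{N-2},\qquad\tilde a=k^{p-1}(\lambda+\eps v_0)^\omega .
\]
It satisfies $c(x')\le U\le C\dist(x',\partial D_R)^\nu$, where $\nu>0$ and $c(x')$ is locally bounded away from zero.

For $\delta>0$ let $\bar u(x)=\bar u_\lambda(x'+\delta e_1)$. This function is smooth and positive on $\overline{D_R}\times\R^{N-2}$. Since $v_0(x'+\delta e_1)\ge v_0(x')$, it satisfies $-\Delta_p\bar u\ge\tilde a\bar u^q$.

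Suppose $m:=\sup U/\bar u>1$. Translating $U$ in $x''$ and passing to a limit, we may assume that the supremum is attained at an interior point. There $\nabla U=m\nabla\bar u\ne0$, so $U$ is $C^2$ nearby. At that point
\[
m^{p-1}\tilde a\bar u^q\le-\Delta_p(m\bar u)\le-\Delta_pU=m^q\tilde a\bar u^q,
\]
which contradicts $q<p-1$. So $U\le\bar u$, and $\delta\to0$ gives \eqref{lim}. This proves Theorem \ref{sharp} for $q<p-1$. \qed

\subsection{Weighted eigenfunctions}

Let $q=p-1$ and $\omega>1$. Consider the triangle and the weight
\[
T_\delta=\{0<x_1<1,\ |x_2|<\delta x_1\},\qquad a=(1-x_1)^\omega,
\]
with first eigenvalue $\lambda_\delta$ and positive eigenfunction $u_\delta$. Suppose that $u_\delta$ is log-concave for every $\delta\in(0,1)$. By (A3) it is even in $x_2$, so $u_\delta(x_1,x_2)\le u_\delta(x_1,0)$.

\step1{Blow-up.}
A test function supported in a disc of radius $c\delta$ gives $\lambda_\delta\le C\delta^{-p}$. Along a sequence $\delta\to0$ we may therefore assume $\delta^p\lambda_\delta\to\lambda_0\ge0$. Put
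\[
V_\delta(t)=\delta\log\frac{u_\delta(t,0)}{u_\delta(1/2,0)} .
\]
By Harnack's inequality in discs of radius comparable to $\delta$, these concave functions are locally uniformly bounded in $(0,1)$. So a subsequence converges locally uniformly to a concave function $V$.

Fix a point $t$ where $V$ is differentiable, and put $\kappa=\kappa(t)=-V'(t)$ and $\mu=\lambda_0(1-t)^\omega$. Let
\[
U_\delta(y)=u_\delta\big((t,0)+\delta y\big)/u_\delta(t,0).
\]
By concavity of $V_\delta$, $\log U_\delta(y_1,0)\to-\kappa y_1$ locally uniformly. Hence the $U_\delta$ are locally bounded up to the boundary. By (A1), (A2) and (A4), a subsequence converges to a positive log-concave solution $U$ of $-\Delta_pU=\mu U^{p-1}$ in $\{|y_2|<t\}$ that vanishes on the boundary.

The concave function $\log U+\kappa y_1$ is constant on the line $y_2=0$, and hence independent of $y_1$. Thus $\log U=-\kappa y_1+\psi(y_2)$, where $\psi$ is even and concave, and tends to $-\infty$ at $\pm t$.

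\step2{The decay rate.}
Let $t$ be close to $1$. Then $\kappa\ne0$, since otherwise the small number $\mu$ would be the first eigenvalue of $(-t,t)$. By \eqref{eqv}, the function $\eta=-\psi'$ solves
\[
(\kappa^2+\eta^2)^{\frac{p-4}2}\big(\kappa^2+(p-1)\eta^2\big)\eta'=(p-1)(\kappa^2+\eta^2)^{\frac p2}+\mu .
\]
It increases from $0$ to $\infty$ on $[0,t)$. Therefore
\[
t=\int_0^\infty\frac{\kappa^2+(p-1)\eta^2}{(p-1)(\kappa^2+\eta^2)^2}\Big(1+\frac{\mu}{p-1}(\kappa^2+\eta^2)^{-\frac p2}\Big)^{-1}d\eta .
\]
The integrand is at least $c/\eta^2$ for $\eta\ge|\kappa|+\mu^{1/p}$. So $|\kappa|+\mu^{1/p}\ge c$, and $|\kappa|$ stays away from $0$ as $t\to1$. For $\mu=0$ the integral equals $c_p/|\kappa|$, with $c_p>0$ depending only on $p$. We conclude that
\begin{equation}\label{kap}
|\kappa(t)|=\frac{c_p}t+O\big((1-t)^\omega\big)=c_p+c_p(1-t)+o(1-t)\qquad\text{as }t\to1 .
\end{equation}

\step3{Conclusion for $N=2$.}
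The function $\kappa$ is nondecreasing. By \eqref{kap} it cannot be positive near $1$. So $\kappa<0$ throughout, and $V$ is strictly increasing. The maximum points $(t_\delta,0)$ of $u_\delta$ therefore satisfy $t_\delta\to1$.

Blow up at these points. Then $U_\delta\le U_\delta(0)=1$, and $\Delta_pU_\delta\to0$ locally uniformly. By (A4), the origin stays away from the boundary of the rescaled domains. A limit is thus $p$-harmonic in a strip or a half-strip, vanishes on the boundary, and attains its maximum $1$ inside. This contradicts (A2). So for some triangle $T=T_\delta$, the eigenfunction $u_T$ is not log-concave.

\step4{Conclusion for $N\ge3$.}
Let $u_L$ be the first eigenfunction of $T\times(-L,L)^{N-2}$ for the same weight, with $\int au_L^p=1$. The test functions $u_T(x')\varphi(x''/L)$, with $\varphi$ a fixed cutoff, show that the upper limit of the eigenvalues as $L\to\infty$ is at most the eigenvalue of $T$.

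The marginals $\tilde u_L=(\int u_L^p\,dx'')^{1/p}$ belong to $W^{1,p}_0(T)$ and satisfy $|\nabla\tilde u_L|^p\le\int|\nabla u_L|^p\,dx''$. So they form a normalized minimizing sequence on $T$, and by (A3) they converge to a multiple of $u_T$. If all $u_L$ were log-concave, so would be the $\tilde u_L$, by Pr\'ekopa's theorem on marginals \cite{Pre}. Then $u_T$ would be log-concave. This contradiction completes the proof of Theorem \ref{sharp}. \qed

\appendix
\section{Auxiliary facts on the $p$-Laplacian}

We use the following known results.
\begin{itemize}
\item[(A1)] Weak solutions of $-\Delta_pu=f$ satisfy interior $C^{1,\alpha}$ estimates depending only on local bounds for $u$ and $f$ \cite{DiB,Tol}. If $f$ is locally Lipschitz, Schauder theory gives $u\in C^2$ where $\nabla u\ne0$.
\item[(A2)] If $-\Delta_pu\ge0$ in a domain and $u\in C^1$ has an interior minimum, then $u$ is constant \cite{Vaz}. Positive solutions of $-\Delta_pu=bu^{p-1}$ in $B_{2r}$ satisfy Harnack's inequality in $B_r$, with a constant depending only on $N$, $p$ and an upper bound for $r^p\|b\|_\infty$ \cite{Tru}.
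\item[(A3)] For bounded positive $a$, the infimum of $\int|\nabla\varphi|^p/\int a|\varphi|^p$ over $W_0^{1,p}(\Omega)$ is a simple eigenvalue, and the only one with a nonnegative eigenfunction \cite{Cu}. By compactness, nonnegative normalized minimizing sequences converge in $L^p$ to this eigenfunction. It is continuous on $\overline\Omega$ \cite{Tru}. Conversely, a solution in our sense with bounded right side lies in $W^{1,p}_0(\Omega)$, as one sees by testing with $(u-\eps)_+$.
\item[(A4)] Let $G$ be convex and $y_0\in\partial G$. Suppose that $0\le U\le C_0$ and $-\Delta_pU\le C_0$ in $G\cap B_1(y_0)$, and that $U$ vanishes continuously on $\partial G\cap B_1(y_0)$. Then $U(y)\le C|y-y_0|$, with $C=C(N,p,C_0)$. This follows by comparison with a radial supersolution around an exterior ball.
\end{itemize}

In the next two lemmas $q<p-1$, and $a$ is continuous, positive and bounded. The first proof is the argument of D\'iaz--Sa\'a \cite{DS}.

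\begin{lemma}[Comparison]\label{comp}
Let $D$ be open and bounded, and let $u_1,u_2\in C(\overline D)\cap C^1(D)$ be positive in $D$. If $-\Delta_pu_1\le au_1^q$ and $-\Delta_pu_2\ge au_2^q$ weakly in $D$, and $u_1\le u_2$ on $\partial D$, then $u_1\le u_2$ in $D$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $\varphi=(u_1^p-(u_2+\eps)^p)_+$ has compact support. Test the two inequalities with $\varphi/u_1^{p-1}$ and $\varphi/(u_2+\eps)^{p-1}$. Picone's inequality $|\nabla f|^p\ge|\nabla g|^{p-2}\nabla g\cdot\nabla(f^p/g^{p-1})$ gives
\[
\int_Da\Big(u_1^{q-p+1}-\frac{u_2^q}{(u_2+\eps)^{p-1}}\Big)\varphi\ge0 .
\]
If $q\le0$, the bracket is negative where $\varphi>0$, so $\varphi=0$. If $q>0$, the integrand is at most $au_1^{q+1}$. Fatou's lemma then gives $\int a(u_1^{q-p+1}-u_2^{q-p+1})(u_1^p-u_2^p)_+\ge0$, which forces $u_1\le u_2$.
\end{proof}

\begin{lemma}[Existence, bounds and stability]\label{exist}
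Problem \eqref{P} has a unique solution $u$, with the following properties.
\begin{itemize}
\item If $a\ge m$ in $B_r(x)\subset\Omega$, then $u(x)\ge c\,(mr^p)^{1/(p-1-q)}$, with $c=c(N,p,q)$.
\item Let $\nu=\min\{\frac12,\frac p{p-1-q}\}$. If $\ell$ is affine, $|\nabla\ell|=1$ and $0<\ell\le R$ in $\Omega$, then $u\le C\ell^\nu$, with $C=C(p,q,R,\sup a)$. In particular $u\le Cd^\nu$.
\item Let convex sets $\Omega_j$ increase to $\Omega$, and let uniformly bounded weights $a_j$ converge to $a$ locally uniformly. Then the solutions converge locally uniformly to $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{comp}. Let $\varphi$ be the first eigenfunction of $B_r(x)$, with $\varphi(x)=\max\varphi=1$. Then $t\varphi$ is a subsolution when $\lambda_1(B_1)r^{-p}t^{p-1-q}\le m$, which gives the lower bound. Since $-\Delta_p\ell^\nu=c\,\ell^{\nu(p-1)-p}$ and $\nu(p-1-q)\le p$, the function $C\ell^\nu$ is a supersolution for large $C$. This gives the upper bound.

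For existence, let $0<\eps<1$ and minimize $\int\frac1p|\nabla\varphi|^p-a\int_0^\varphi(t_++\eps)^q\,dt$ on $W_0^{1,p}(\Omega)$. The minimizer is nonnegative and continuous on $\overline\Omega$ \cite{Tru}. Adding $\eps$, we get a solution of the equation with boundary value $\eps$. It satisfies the lower bound above, and lies below $C(\ell+\eps^{1/\nu})^\nu$. By (A1), a subsequence converges to a solution as $\eps\to0$. The same bounds, (A1) and uniqueness give the last assertion.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.
\bibitem{Ar} G. Aronsson, \emph{Construction of singular solutions to the $p$-harmonic equation and its limit equation for $p=\infty$}, Manuscripta Math. 56 (1986), 135--158.
\bibitem{BB} G. Barles, J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001), 2323--2337.
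\bibitem{BGP} S. Berhanu, F. Gladiali, G. Porru, \emph{Qualitative properties of solutions to elliptic singular problems}, J. Inequal. Appl. 3 (1999), 313--330.
\bibitem{BG} B. Bian, P. Guan, \emph{A microscopic convexity principle for nonlinear partial differential equations}, Invent. Math. 177 (2009), 307--335.
\bibitem{BMS22} W. Borrelli, S. Mosconi, M. Squassina, \emph{Concavity properties for solutions to $p$-Laplace equations with concave nonlinearities}, Adv. Calc. Var. 17 (2024), 79--97.
\bibitem{BMS23} W. Borrelli, S. Mosconi, M. Squassina, \emph{Uniqueness of the critical point for solutions of some $p$-Laplace equations in the plane}, Rend. Lincei Mat. Appl. 34 (2023), 61--88.
\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{CF} L. A. Caffarelli, A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.
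\bibitem{Cu} M. Cuesta, \emph{Eigenvalue problems for the $p$-Laplacian with indefinite weights}, Electron. J. Differential Equations 2001, no. 33.
\bibitem{DS} J. I. D\'iaz, J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris 305 (1987), 521--524.
\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.
\bibitem{GPS} M. Gallo, F. Petitta, M. Squassina, \emph{Optimal power concavity of the variational mean curvature via singular $1$-Laplace problems}, arXiv:2610.28321.
\bibitem{GS} M. Gallo, M. Squassina, \emph{Concavity and perturbed concavity for $p$-Laplace equations}, J. Differential Equations 440 (2025), 113452; arXiv:2405.05404.
\bibitem{GP} A. Greco, G. Porru, \emph{Convexity of solutions to some elliptic partial differential equations}, SIAM J. Math. Anal. 24 (1993), 833--839.
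\bibitem{HNS} F. Hamel, N. Nadirashvili, Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem{Ken84} A. U. Kennington, \emph{An improved convexity maximum principle and some applications}, Ph.D. thesis, University of Adelaide, 1984.
\bibitem{Ken85} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.
\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.
\bibitem{KL} N. J. Korevaar, J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Ration. Mech. Anal. 97 (1987), 19--32.
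\bibitem{LSZ} Y. Liu, S. Shi, Y. Zhang, \emph{Sharp power concavity for fractional torsion and Poisson problems in bounded convex domains}, arXiv:2612.16891.
\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971), 89--92.
\bibitem{Pre} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\bibitem{Sak} S. Sakaguchi, \emph{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (4) 14 (1987), 403--421.
\bibitem{Tol} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.
\bibitem{Tru} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.
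\bibitem{Vaz} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.
\bibitem{Wang} X.-J. Wang, \emph{Counterexample to the convexity of level sets of solutions to the mean curvature equation}, J. Eur. Math. Soc. 16 (2014), 1173--1182.
\end{thebibliography}

\end{document}
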